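# A Short Construction of the Functor from Voevodsky's Motives to Nori's Motives

Claude

*Autonomous unpublished manuscript*

# 0 Introduction

**Abstract**

We give a short proof of D. Harrer's theorem that Voevodsky's geometric motives over a subfield of $\mathbb C$ map to the bounded derived category of Nori motives. The coefficients may be any noetherian ring. For a field or a Dedekind domain, the functor respects tensor products.

There are two ingredients. Nori's cellular complex, taken over all filtrations at once, is in each degree a sheaf for finite surjections, and therefore has transfers. The Čech complex of a Jouanolou device resolves a smooth variety by affine ones, compatibly with transfers and without sheafification.

## 0.1 Main results

We prove the main theorem of [Har16], stated there as Theorems 7.3.1 and 7.4.17.

**Theorem 5.1.2, 5.2.3, 5.3.1.** *For every subfield $k\subseteq\mathbb C$ and every noetherian ring $\Lambda$ there is a contravariant triangulated functor*
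$$\mathrm C^{\mathrm{eff}}\colon \mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k,\Lambda)\to D^b(\mathcal{MM}^{\mathrm{eff}}_{\mathrm{Nori}}(k,\Lambda)),$$
*together with isomorphisms*
$$\omega\big(H^n(\mathrm C^{\mathrm{eff}}(X[0]))\big)\cong H^n_{\mathrm{sing}}(X^{\mathrm{an}},\Lambda)$$
*natural in the smooth variety $X$. Here $\omega$ is the fibre functor of Nori motives.*

*When $\Lambda$ is a field or a Dedekind domain, $\mathrm C^{\mathrm{eff}}$ is a tensor functor, and it extends to a contravariant triangulated tensor functor*
$$\mathrm C\colon \mathrm{DM}_{\mathrm{gm}}(k,\Lambda)\to D^b(\mathcal{MM}_{\mathrm{Nori}}(k,\Lambda)).$$

The one substantial input is the Basic Lemma of Beilinson and Nori, which is already needed to define the tensor product of Nori motives. We use no result of [Har16].

## 0.2 Historical overview

The theorem was proposed by M. Nori. He attached a complex of motives to a filtered affine variety and passed to the limit over filtrations (see [Lev05, §5.3]). A. Huber and S. Müller-Stach [HM17] worked out the resulting functor on complexes of varieties.

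Harrer's proof treats finite correspondences in two stages. First he translates them into morphisms to symmetric powers, and checks that this respects composition and products. Then he lifts diagrams of correspondences to rigidified Nisnevich covers in order to reach non-affine varieties. These two stages fill most of [Har16].

U. Choudhury and M. Gallauer [CG17] work over a principal ideal domain. They use Kan extensions and model structures to realize motives without transfers, and also give a variant with transfers. An $\infty$-categorical account appears in [RT24]. J. Ayoub observed that one can avoid transfers by invoking the equivalence between étale motives with and without them ([Ayo14, Théorème B.1]; see [Har16, §7.5]). That route is brief, but the work on transfers is then done by the equivalence. With rational coefficients, S. Tubach [Tub25] obtains a realization over a base from the six operations on perverse Nori motives.

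The proof below needs no symmetric powers, Nisnevich or étale sheaves, model or $\infty$-categories, or comparison theorems between categories of motives.

## 0.3 Summary of the proof

**Strategy 0.3.1.**

1. Show that Nori's complex $N(X)$ of pro-motives satisfies descent along finite surjections of affine varieties (Theorem 2.2.1).
2. A finite correspondence becomes a linear combination of morphisms after a finite surjection. Conclude that it acts on $N$ (Corollary 3.2.2).
3. Resolve smooth varieties by complexes of smooth affine ones, using a tensor functor $R$ (Theorem 4.2.1).
4. Check the relations of $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}$ for $N\circ R$ in singular cohomology.

Several ideas are borrowed. The complex $N$ is Nori's. Step 1 applies the Basic Lemma to the image and cokernel of a map of sheaves, as Nori and Harrer do for quotients by finite groups [Har16, Theorem 4.4.3]. Step 2 is an elementary form of Suslin and Voevodsky's construction of transfers on qfh-sheaves [SV96, §§5–6]. Step 3 combines the Jouanolou–Thomason device [Jou73], [Wei89] with the contracting homotopy of [Voe00, Proposition 3.1.3]. J. Riou used that device for a related comparison without transfers (see [KaSu07, §7.4]). Flat resolutions enter the tensor structure as in [Har16, §7.4].

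What we have not found in the literature is descent for $N$ along arbitrary finite surjections, and the resolution functor $R$. Both produce morphisms that are unique, so compatibility with composition and products takes only a few lines.

## 0.4 Structure of the paper

Section 1 lists the definitions and standard facts we use. Sections 2 to 5 carry out the four steps in order, and Section 5 also treats tensor products and Tate twists.

# 1 Review of Motives

## 1.1 Notation and conventions

We fix $k\subseteq\mathbb C$ and a commutative noetherian ring $\Lambda$. A *variety* is a reduced separated $k$-scheme of finite type, and fibre products carry the reduced structure. A *finite cover* is a finite surjective morphism. Tensor categories and tensor functors are symmetric monoidal.

Closed subsets of a variety $X$ are Zariski closed. Sheaves, singular (co)homology and homotopy equivalences refer to $X(\mathbb C)$ with its analytic topology.

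For closed subsets $B\subseteq A\subseteq X$ and a sheaf $\mathcal G$ of abelian groups on $X$, put
$$H^q(A,B;\mathcal G)=H^q\big(A(\mathbb C),\,j_!(\mathcal G|_{A\setminus B})\big),$$
where $j$ is the inclusion of $A\setminus B$ into $A$. Short exact sequences of sheaves give long exact sequences of these groups. For constant $\mathcal G$ they are the singular cohomology groups of the pair.

## 1.2 Nori motives

Write $\mathcal M=\mathcal{MM}^{\mathrm{eff}}_{\mathrm{Nori}}(k,\Lambda)$ for the diagram category of singular cohomology of pairs with coefficients in $\Lambda$ [HM17, Chapters 7 and 9]. It is a $\Lambda$-linear abelian category with a faithful exact functor $\omega$ to finitely generated $\Lambda$-modules. It contains objects $H^n(X,Y)$ for closed $Y\subseteq X$, with pullback and boundary morphisms, and $\omega$ sends these to their counterparts in singular cohomology. Commutativity of diagrams, exactness and invertibility in $\mathcal M$ can all be tested after applying $\omega$.

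Call $(X,Y,n)$ *good* if $H^*_{\mathrm{sing}}(X,Y;\mathbb Z)$ is free and concentrated in degree $n$. By universal coefficients the same then holds for homology, and
$$\omega H^n(X,Y)=\operatorname{Hom}(H_n(X,Y;\mathbb Z),\Lambda).$$

If $\Lambda$ is a field or a Dedekind domain, the tensor product of $\mathcal M$ is defined by presenting $\mathcal M$ as the diagram category of good pairs [HM17, Chapters 8 and 9]. Two properties come with this definition. We need them only from Section 5.2 on.

* **(T1)** The functor $\omega$ is a tensor functor, and the unit is $H^0(\operatorname{Spec}k)$. For good $(X,Y,m)$ and $(X',Y',n)$, the Künneth isomorphism lifts to
$$H^{m+n}(X\times X',\,Y\times X'\cup X\times Y')\cong H^m(X,Y)\otimes H^n(X',Y').$$
* **(T2)** Every object is a subquotient of a finite sum of motives of good pairs. In particular, it is a subquotient of some $M$ with $\omega M$ projective.

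A sheaf on $X$ is *weakly constructible* if it is locally constant on each piece of a finite partition of $X$ into locally closed $k$-subvarieties.

**Theorem 1.2.1** (Basic Lemma; [Nor02], [HM17, Theorem 2.5.7], cf. [Bei87]). *Let $\mathcal G$ be a weakly constructible sheaf on an affine variety $A$ of dimension $n$. There is a closed $B\subset A$ with $\dim B<n$ such that $H^q(A,B;\mathcal G)$ vanishes for $q\ne n$ and is a finite direct sum of stalks of $\mathcal G$ for $q=n$.*

We may require $B$ to contain a given closed subset $B_0$ of dimension less than $n$. Indeed, apply the theorem to the extension by zero of $\mathcal G|_{A\setminus B_0}$, and replace $B$ by $B\cup B_0$.

## 1.3 Voevodsky motives

Let $\mathrm{Cor}$ be the additive tensor category of smooth varieties and finite correspondences with coefficients in $\Lambda$ [MVW06, Lecture 1]. Let $\mathrm{Cor}^{\mathrm{aff}}$ be its full subcategory of affine varieties. The module $\mathrm{Cor}(X,Y)$ is free on the integral closed $W\subseteq X\times Y$ that are finite and surjective over a component of $X$. Composing with a morphism $Y\to Y'$ is pushforward of cycles. Base change gives a tensor functor to the analogous category $\mathrm{Cor}_{\mathbb C}$ over $\mathbb C$.

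The category $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k,\Lambda)$ is the pseudo-abelian envelope of the Verdier quotient of $K^b(\mathrm{Cor})$ by the following complexes.

* **(HI)** $\mathbb A^1\times X\to X$.
* **(MV)** $U\times_XV\to U\oplus V\to X$, where $U\subseteq X$ is open and $V\to X$ is étale and an isomorphism over $X\setminus U$.

As in [Har16], we allow all Nisnevich squares in (MV). They include the Zariski squares used in [Voe00].

## 1.4 Pro-objects

Put $\mathcal P=\mathrm{Pro}(\mathcal M)$. We use the following general facts, dual to [KS06, §8.6 and Theorem 15.3.1].

* The category $\mathcal P$ is abelian, and $\mathcal M\to\mathcal P$ is exact and fully faithful.
* Products and cofiltered limits exist in $\mathcal P$ and are exact.
* Every morphism, and every short exact sequence, in $\mathcal P$ is a cofiltered limit of such in $\mathcal M$. For a morphism this is achieved by reindexing its source and target.
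* The functor $D^b(\mathcal M)\to D^+(\mathcal P)$ is fully faithful.

Finally, the bounded derived category of an abelian category is pseudo-abelian. A triangulated functor into it therefore extends to the pseudo-abelian envelope of its source [BS01, Theorem 1.5 and Corollary 2.10].

# 2 Cellular Complexes

We recall Nori's complex and prove that it satisfies finite descent. All varieties in this section are affine. They may be singular.

## 2.1 Cellular filtrations

**Definition 2.1.1.** A *filtration* $F$ of $X$ is a chain of closed subsets $\emptyset=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ with $\dim F_n\le n$, and with $F_n=X$ for $n\ge\dim X$. Filtrations form a directed set under termwise inclusion.

We call $F$ *cellular* if every $(F_n,F_{n-1},n)$ is good. We call it *adapted* to a sheaf $\mathcal G$ if $H^q(F_n,F_{n-1};\mathcal G)=0$ whenever $q\neq n$.

**Lemma 2.1.2.** *The filtrations adapted to a given weakly constructible sheaf are cofinal. So are the cellular filtrations.*

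*Proof.* Given a filtration $E$, we construct $F\supseteq E$ by descending induction. If $\dim F_n<n$, take $F_{n-1}=F_n$. Otherwise apply Theorem 1.2.1 on $F_n$ to find $F_{n-1}\supseteq E_{n-1}$. For the sheaf $\mathbb Z$ this yields a cellular filtration. ∎

**Definition 2.1.3.** Let $N_F(X)$ be the complex in $\mathcal M$ with $H^n(F_n,F_{n-1})$ in degree $n$ and the boundary morphisms as differentials. Put
$$N(X)=\varprojlim_F N_F(X),$$
where the limit is taken degreewise in $\mathcal P$ over all filtrations. This is a bounded complex in nonnegative degrees.

Let $f\colon X\to Y$ be a morphism and $F$ a filtration of $X$. Since $\dim\overline{f(F_n)}\le n$, all sufficiently large filtrations $G$ of $Y$ satisfy $f(F_n)\subseteq G_n$ for every $n$. The pullbacks $N_G(Y)\to N_F(X)$ define $f^*\colon N(Y)\to N(X)$. Thus $N$ is a contravariant functor, and it turns finite disjoint unions into direct sums.

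The next lemma is classical (compare [CG17, §6]).

**Lemma 2.1.4.** *For cellular $F$, the complex $\omega N_F(X)$ is connected to the singular cochain complex $S^\bullet(X;\Lambda)$ by two quasi-isomorphisms. They are natural for morphisms preserving the filtrations.*

*Proof.* Let $S_\bullet$ denote integral singular chains, and put
$$T_n=\{c\in S_n(F_n):\partial c\in S_{n-1}(F_{n-1})\}.$$
There are natural chain maps
$$S_\bullet(X)\longleftarrow T_\bullet\longrightarrow H_\bullet(F_\bullet,F_{\bullet-1};\mathbb Z).$$
By definition, $H_n(T_\bullet)$ is the image of $H_n(F_n)\to H_n(F_{n+1})$, that is, $H_n(F_n)/\partial H_{n+1}(F_{n+1},F_n)$. The usual computation of cellular homology [Hat02, proof of Theorem 2.35] identifies this group, through our two maps, with the homology on either side. That computation uses only the vanishing of $H_q(F_n,F_{n-1})$ for $q\ne n$.

So both maps are quasi-isomorphisms of nonnegatively graded chain complexes of free abelian groups, hence homotopy equivalences. Now apply $\operatorname{Hom}(-,\Lambda)$. ∎

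In particular, the transition maps between cellular filtrations are quasi-isomorphisms. Cofinality and exactness of limits give the following.

**Corollary 2.1.5.** *For cellular $F$, the projection $N(X)\to N_F(X)$ is a quasi-isomorphism. Hence $H^n(N(X))$ lies in $\mathcal M$, and $\omega H^n(N(X))\cong H^n_{\mathrm{sing}}(X;\Lambda)$ naturally in $X$.*

## 2.2 Finite descent

**Theorem 2.2.1.** *Let $p\colon X'\to X$ be a finite cover and $X''=X'\times_XX'$. Then*
$$0\longrightarrow N(X)\xrightarrow{\ p^*\ }N(X')\xrightarrow{\ \mathrm{pr}_1^*-\mathrm{pr}_2^*\ }N(X'')$$
*is exact in each degree.*

*Proof.* Let $q\colon X''\to X$ be the projection. The sequence of sheaves
$$0\longrightarrow\Lambda\longrightarrow p_*\Lambda\xrightarrow{\ \mathrm{pr}_1^*-\mathrm{pr}_2^*\ }q_*\Lambda$$
is exact, because its stalk at $x$ is $0\to\Lambda\to\Lambda^S\to\Lambda^{S\times S}$ for the nonempty set $S=p^{-1}(x)$. Let $\mathcal A$ and $\mathcal B$ be the image and cokernel of the last arrow. By generic étaleness and noetherian induction, $X$ has a finite partition into locally closed subvarieties over which $p$ and $q$ are covering maps. So $\mathcal A$ and $\mathcal B$ are weakly constructible.

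Let $F$ be adapted to $\mathcal A\oplus\mathcal B$. Then $H^{n-1}(F_n,F_{n-1};-)$ vanishes on both sheaves. The two long exact sequences therefore show that
$$0\to H^n(F_n,F_{n-1};\Lambda)\to H^n(F_n,F_{n-1};p_*\Lambda)\to H^n(F_n,F_{n-1};q_*\Lambda)$$
is exact. Pushforward along a finite morphism is exact and commutes with restriction and extension by zero. Hence this sequence is the image under $\omega$ of the degree $n$ part of
$$0\to N_F(X)\to N_{p^{-1}F}(X')\to N_{q^{-1}F}(X''),\tag{2.1}$$
and (2.1) is exact.

The filtrations $F$ in question are cofinal by Lemma 2.1.2. Their preimages are cofinal on $X'$, since every filtration $G$ of $X'$ is contained in $p^{-1}(pG)$. The same holds on $X''$. Taking the limit of (2.1) proves the theorem. ∎

# 3 Transfers

We extend $N$ to finite correspondences. It is enough to remember what a correspondence does to complex points.

## 3.1 Locally split maps

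Let $\Lambda\langle X\rangle$ be the free $\Lambda$-module on $X(\mathbb C)$. A morphism of varieties induces a linear map of these modules, which we denote by the same letter.

**Definition 3.1.1.** Let $X$ and $Y$ be affine varieties. A linear map $\alpha\colon\Lambda\langle X\rangle\to\Lambda\langle Y\rangle$ is *split* if, on each connected component of $X$, it is a $\Lambda$-linear combination of $k$-morphisms to $Y$. It is *locally split* if $\alpha p$ is split for some finite cover $p\colon X'\to X$.

Split maps are closed under linear combinations and composition.

**Lemma 3.1.2.** *The functor $N$ extends $\Lambda$-linearly to split maps.*

*Proof.* On a connected component where $\alpha=\sum\lambda_if_i$, put $\alpha^*=\sum\lambda_if_i^*$. This is functorial once it is well defined. So we must show that $\sum\lambda_if_i^*=0$ whenever $\sum\lambda_if_i$ vanishes on complex points.

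The disjoint union of the irreducible components of $X$ is a finite cover. By the injectivity in Theorem 2.2.1, we may therefore assume that $X$ is irreducible. After collecting terms, the $f_i$ are distinct. They then take pairwise distinct values at some complex point, and evaluating there shows that all $\lambda_i$ vanish. ∎

**Proposition 3.1.3.** *Affine varieties and locally split maps form a $\Lambda$-linear category, and $N$ extends to a $\Lambda$-linear contravariant functor on it.*

*Proof.* Suppose that $\alpha p$ is split. On $X'\times_XX'$ we have $\alpha p\,\mathrm{pr}_1=\alpha p\,\mathrm{pr}_2$. By Lemma 3.1.2 and Theorem 2.2.1, there is a unique morphism of complexes $\alpha^*\colon N(Y)\to N(X)$ with
$$p^*\alpha^*=(\alpha p)^*.\tag{3.1}$$
This equation persists when $X'$ is replaced by a finite cover of it, and any two finite covers of $X$ are dominated by their fibre product. Hence $\alpha^*$ does not depend on $p$. For the same reason, locally split maps form a $\Lambda$-module on which $\alpha\mapsto\alpha^*$ is linear.

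Now let $\beta\colon\Lambda\langle Y\rangle\to\Lambda\langle Z\rangle$ be such that $\beta q$ is split for a finite cover $q\colon Y'\to Y$. On a connected component $T$ of $X'$, write $\alpha p=\sum_{i=1}^r\lambda_if_i$. Replace $T$ by its finite cover
$$\{(t,y_1,\dots,y_r)\in T\times (Y')^r: f_i(t)=q(y_i)\text{ for all }i\}.$$
Then every $f_i$ lifts to $Y'$. Doing this for each $T$, we get $\alpha p=q\varphi$ with $\varphi$ split. So $\beta\alpha p=(\beta q)\varphi$ is split, and
$$p^*(\beta\alpha)^*=\varphi^*(\beta q)^*=\varphi^*q^*\beta^*=(\alpha p)^*\beta^*=p^*\alpha^*\beta^*.$$
Since $p^*$ is a monomorphism, $(\beta\alpha)^*=\alpha^*\beta^*$. ∎

## 3.2 Finite correspondences

For smooth $X$ we have $\Lambda\langle X\rangle=\mathrm{Cor}_{\mathbb C}(\operatorname{Spec}\mathbb C,X_{\mathbb C})$. Hence $X\mapsto\Lambda\langle X\rangle$ is a $\Lambda$-linear tensor functor on $\mathrm{Cor}$. If a generator $W\subseteq X\times Y$ is étale over a neighbourhood of $x$, then $W(x)$ is the sum of the points of its fibre over $x$.

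**Lemma 3.2.1** (cf. [SV96, §6]). *A finite correspondence between smooth affine varieties induces a locally split map.*

*Proof.* We may assume that $X$ is connected and that the correspondence is a generator $W\subseteq X\times Y$, of degree $d$ over $X$. Let $p\colon X'\to X$ be the normalization of $X$ in a Galois closure of $k(W)/k(X)$. The $d$ embeddings of $k(W)$ into $k(X')$ over $k(X)$ send $\mathcal O(W)$ into $\mathcal O(X')$, by integrality. They give $d$ distinct $X$-morphisms $X'\to W$. Let $f_1,\dots,f_d\colon X'\to Y$ be their projections. We claim that
$$W(p(x))=\sum_i f_i(x)\qquad\text{for all }x\in X'(\mathbb C).$$
This holds on the dense open set $U\subseteq X'$ of points that lie over the étale locus of $W\to X$ and at which the $f_i$ are pairwise distinct.

Given $x\notin U(\mathbb C)$, choose an irreducible curve in $X'_{\mathbb C}$ that passes through $x$ and meets $U_{\mathbb C}$. Let $c\colon T\to X'_{\mathbb C}$ be its normalization, and consider
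$$\gamma=W_{\mathbb C}\circ(pc)-\sum_i f_ic\ \in\ \mathrm{Cor}_{\mathbb C}(T,Y_{\mathbb C}).$$
Then $\gamma(t)=0$ for all but finitely many $t$. Over a general point of $T$, the components of $\gamma$ are étale with nonempty disjoint fibres. So $\gamma=0$. Evaluating at a point above $x$ proves the claim. ∎

Together with Proposition 3.1.3, this gives the transfers.

**Corollary 3.2.2.** *On smooth affine varieties, $N$ extends to a $\Lambda$-linear contravariant functor from $\mathrm{Cor}^{\mathrm{aff}}$ to bounded complexes in $\mathcal P$.*

**Remark 3.2.3.** We never divided by the degree of a cover. This is why torsion in $\Lambda$ causes no difficulty.

# 4 Affine Resolutions

We now replace smooth varieties by complexes of affine ones. Nori motives play no part in this section.

## 4.1 Čech complexes

By a *torsor* we mean a torsor $J\to X$ under a vector bundle. It is a smooth affine morphism and a homotopy equivalence. Every morphism from an affine scheme to $X$ lifts to $J$, because vector bundles on affine schemes have no $H^1$. A *Jouanolou device* is a torsor whose total space is affine.

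**Lemma 4.1.1** (Jouanolou, Thomason; [Wei89, Proposition 4.4]). *Every smooth variety $X$ has a Jouanolou device.*

*Proof.* We may assume that $X$ is connected. Cover it by nonempty affine opens $U_1,\dots,U_r$. As $X$ is smooth and separated, $X\setminus U_i$ is a divisor, hence the zero set of a section $s_i$ of a line bundle $L_i$. Let $J$ be the preimage of $1$ under the surjection
$$\textstyle\bigoplus_i L_i^{-1}\to\mathcal O_X,\qquad (t_i)\mapsto\sum_i s_it_i.$$
It is a torsor under the kernel. The functions $s_it_i$ on $J$ sum to $1$, and the locus $s_it_i\neq0$ is a principal open subset of the affine variety $J|_{U_i}$. Hence $J$ is affine. ∎

For a torsor $J\to X$, let $J^{(n)}$ be the $n$-fold fibre product over $X$, with $J^{(0)}=X$. The *Čech complex* $\check C(J/X)$ has $J^{(n+1)}$ in degree $-n$ for $n\geq 0$. Its differential is the alternating sum of the projections. If $J$ is affine, so are all its terms.

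**Lemma 4.1.2.** *Let $J\to X$ be a torsor over a smooth variety, and let $T$ be smooth and affine. Then*
$$\cdots\to\mathrm{Cor}(T,J^{(2)})\to\mathrm{Cor}(T,J)\to\mathrm{Cor}(T,X)\to0$$
*is exact.*

*Proof.* The image in $T\times X$ of a generator of $\mathrm{Cor}(T,J^{(n)})$ is a generator $Z$ of $\mathrm{Cor}(T,X)$ [MVW06, Lemma 1.4]. The projections preserve this image, so the complex is a direct sum indexed by the $Z$. The summand for $Z$ consists of the cycles on the schemes $Z\times_XJ^{(n)}$ whose components are finite and surjective over $Z$.

Since $Z$ is finite over $T$, it is affine. So $Z\to X$ lifts to some $s\colon Z\to J$. The closed immersions
$$Z\times_XJ^{(n)}\to Z\times_XJ^{(n+1)},\qquad(z,j_1,\dots,j_n)\mapsto(z,s(z),j_1,\dots,j_n)$$
form an extra degeneracy. Pushforward along them contracts the summand. ∎

## 4.2 The resolution functor

**Theorem 4.2.1.** *There is a triangulated tensor functor*
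$$R\colon K^b(\mathrm{Cor})\to K^-(\mathrm{Cor}^{\mathrm{aff}})$$
*whose restriction to $K^b(\mathrm{Cor}^{\mathrm{aff}})$ is isomorphic to the inclusion. Up to isomorphism, it sends a Jouanolou device $J\to X$ to the inclusion $J[0]\to\check C(J/X)$.*

*Proof.* Let $\mathcal E\subseteq K^-(\mathrm{Cor})$ consist of the complexes $E$ such that $\mathrm{Cor}(T,E\otimes S)$ is acyclic for all smooth $S$ and all smooth affine $T$. This is a thick subcategory. It is a tensor ideal, since a double complex that is bounded above in both directions and has acyclic rows has an acyclic total complex. We obtain a triangulated tensor functor
$$\iota\colon K^-(\mathrm{Cor}^{\mathrm{aff}})\to K^-(\mathrm{Cor})/\mathcal E.$$

Every chain map $f\colon P\to E$ with $P\in K^-(\mathrm{Cor}^{\mathrm{aff}})$ and $E\in\mathcal E$ is null-homotopic. Indeed, a homotopy $h$ is built by descending induction: $f^n-h^{n+1}d$ is a cycle in the acyclic complex $\mathrm{Cor}(P^n,E)$, so it equals $dh^n$ for some $h^n$. Passing to the Verdier quotient therefore does not change morphisms out of $P$, and $\iota$ is fully faithful.

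Let $J\to X$ be a Jouanolou device. Lemma 4.1.2, applied to the torsors $J\times S\to X\times S$, shows that the cone of $\check C(J/X)\to X[0]$ lies in $\mathcal E$. So the essential image of $\iota$ contains every $X[0]$. Being triangulated, it contains every bounded complex.

Define $R$ as the projection to the quotient, followed by a quasi-inverse of $\iota$ on its essential image. The stated properties hold by construction. ∎

# 5 Realization between Motives

## 5.1 Proof of the main theorem

Apply Corollary 3.2.2 termwise to a complex in $K^-(\mathrm{Cor}^{\mathrm{aff}})$. The result is a double complex bounded below in both directions. Taking total complexes gives a contravariant triangulated functor
$$N\colon K^-(\mathrm{Cor}^{\mathrm{aff}})\to D^+(\mathcal P).$$
Put $\widetilde{\mathrm C}=N\circ R$.

**Proposition 5.1.1.** *The functor $\widetilde{\mathrm C}$ factors through $D^b(\mathcal M)$. There are isomorphisms $\omega H^n(\widetilde{\mathrm C}(X))\cong H^n_{\mathrm{sing}}(X;\Lambda)$, natural in the smooth variety $X$.*

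*Proof.* Let $J\to X$ be a Jouanolou device. There is a first quadrant spectral sequence
$$E_1^{a,b}=H^b\big(N(J^{(a+1)})\big)\ \Longrightarrow\ H^{a+b}(\widetilde{\mathrm C}(X)).$$
Each $J^{(a+1)}\to X$ is a homotopy equivalence. So Corollary 2.1.5 identifies $\omega E_1^{a,b}$ with $H^b_{\mathrm{sing}}(X;\Lambda)$, and every projection acts as the identity. The differentials $d_1$ thus become $0,\mathrm{id},0,\mathrm{id},\dots$, and $\widetilde{\mathrm C}(X)\to N(J)$ is an isomorphism in $D^+(\mathcal P)$.

By Corollary 2.1.5 again, $\widetilde{\mathrm C}(X)\cong N_F(J)$ for a cellular filtration $F$ of $J$. The varieties generate $K^b(\mathrm{Cor})$ as a triangulated category, and $D^b(\mathcal M)\to D^+(\mathcal P)$ is fully faithful. This gives the factorization.

The required isomorphism is the composite
$$\omega H^n(\widetilde{\mathrm C}(X))\xrightarrow{\ \sim\ }\omega H^n(N(J))\cong H^n_{\mathrm{sing}}(J;\Lambda)\xleftarrow{\ \sim\ }H^n_{\mathrm{sing}}(X;\Lambda).$$
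A morphism $X\to Y$ lifts to any chosen devices $J_X\to J_Y$, since $J_X$ is affine. So the composite is natural in $X$ and independent of $J$. ∎

**Theorem 5.1.2.** *The functor $\widetilde{\mathrm C}$ induces a contravariant triangulated functor*
$$\mathrm C^{\mathrm{eff}}\colon\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k,\Lambda)\to D^b(\mathcal M),$$
*with natural isomorphisms $\omega H^n(\mathrm C^{\mathrm{eff}}(X[0]))\cong H^n_{\mathrm{sing}}(X;\Lambda)$.*

*Proof.* By Section 1.4, it suffices to show that $\widetilde{\mathrm C}$ kills (HI) and (MV). By Proposition 5.1.1, it inverts every morphism of smooth varieties that is a homotopy equivalence. This settles (HI).

For (MV), put $W=U\times_XV$. Choose Jouanolou devices
$$J_X\to X,\qquad J_U\to U\times_XJ_X,\qquad J_V\to V\times_XJ_X,$$
and set $J_W=J_U\times_{J_X}J_V$. These four varieties are affine, and each maps to the corresponding corner of the original square by a composite of torsors. So they are smooth, and we may replace the complex (MV) by
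$$J_W\to J_U\oplus J_V\to J_X.$$

Choose cellular filtrations preserved by the four arrows of this square: first on $J_W$, then on $J_U$ and $J_V$, then on $J_X$. By Corollary 2.1.5 and Lemma 2.1.4, it remains to show that the total complex of singular cochains of the square is acyclic. We may test this on the original square, where it says that
$$H^*_{\mathrm{sing}}(X,U;\Lambda)\to H^*_{\mathrm{sing}}(V,W;\Lambda)$$
is an isomorphism.

Put $Z=X\setminus U$. The local homeomorphism $V(\mathbb C)\to X(\mathbb C)$ has a section over the closed set $Z(\mathbb C)$. Since $X(\mathbb C)$ is paracompact, this section extends to an open neighbourhood $O$ [God58, II, Théorème 3.3.1]. Its image is an open neighbourhood of $(V\setminus W)(\mathbb C)$. Excision now identifies both groups with $H^*_{\mathrm{sing}}(O,O\setminus Z(\mathbb C);\Lambda)$. ∎

## 5.2 Tensor structure

From now on $\Lambda$ is a field or a Dedekind domain. Extend the tensor product to $\mathcal P$ by $(M_i)_i\otimes(M'_j)_j=(M_i\otimes M'_j)_{i,j}$.

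Call $M\in\mathcal M$ *flat* if $\omega M$ is projective, or equivalently torsion-free. Call an object of $\mathcal P$ *flat* if it is isomorphic to a system of flat objects of $\mathcal M$. Flat objects are closed under finite sums and tensor products. By (T1) and Section 1.4, tensoring with a flat object is exact. The terms of $N(X)$ are flat, because cellular filtrations are cofinal.

**Lemma 5.2.1.** *Derived tensor products exist on $D^b(\mathcal M)$ and $D^+(\mathcal P)$, and are computed on complexes of flat objects. In particular, $D^b(\mathcal M)\to D^+(\mathcal P)$ is a tensor functor.*

*Proof.* In $\mathcal M$, subobjects of flat objects are flat. By (T2), every object is therefore a quotient of a flat one.

Both statements pass to $\mathcal P$. Write a monomorphism $A\to Q$ with $Q$ flat as a limit of morphisms $A_i\to Q_i$ with $Q_i$ flat. Then $A$ is the limit of their images, so it is flat. Next, given $M=(M_i)$, choose epimorphisms $Q_i\to M_i$ with $Q_i\in\mathcal M$ flat. The product $\prod Q_i$ is the system of its finite subproducts, so it is flat. The preimage in $\prod Q_i$ of $M\subseteq\prod M_i$ is then flat and maps onto $M$.

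Now let $A$ be a bounded complex in $\mathcal M$, or a bounded below complex in $\mathcal P$. Choose epimorphisms $Q^n\to A^n$ from flat objects, with $Q^n=0$ if $A^n=0$. Let $B$ be the sum of the complexes $Q^n\xrightarrow{\mathrm{id}}Q^n$, placed in degrees $n$ and $n+1$. Then $B$ maps onto $A$, and the kernel $B'$ has flat terms. So $\operatorname{Cone}(B'\to B)\to A$ is a flat resolution with the same type of boundedness.

Each of the two derived categories is thus the quotient of the corresponding homotopy category of flat complexes by the acyclic ones. These form a tensor ideal, because tensoring with a flat object is exact and the complexes are bounded below. ∎

**Proposition 5.2.2.** *For affine varieties there are quasi-isomorphisms*
$$\kappa\colon N(X\times Y)\to N(X)\otimes N(Y)$$
*compatible with the associativity, symmetry and unit constraints. They are natural for locally split maps, and in particular for finite correspondences between smooth affine varieties.*

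*Proof.* Let $F$ and $G$ be cellular filtrations of $X$ and $Y$. Put $(F\times G)_n=\bigcup_{i+j=n}F_i\times G_j$. By excision, the relative homology of two consecutive steps of this filtration is the direct sum of the homologies of the good pairs
$$(F_i\times G_j,\ F_{i-1}\times G_j\cup F_i\times G_{j-1}),\qquad i+j=n.$$
So $F\times G$ is cellular, and the cross product identifies its cellular chain complex with the tensor product of those of $F$ and $G$.

The dual isomorphism consists of restrictions to these pairs, followed by Künneth isomorphisms. By (T1), it lifts to an isomorphism
$$N_{F\times G}(X\times Y)\cong N_F(X)\otimes N_G(Y).$$
This lift is compatible with the differentials, the three constraints, and morphisms preserving filtrations. Indeed, these are standard properties of the cross product, and $\omega$ is faithful.

Precompose with the quasi-isomorphism $N(X\times Y)\to N_{F\times G}(X\times Y)$ and take the limit over $F$ and $G$. We obtain a quasi-isomorphism $\kappa$ compatible with the constraints. It is natural for morphisms of varieties, hence by bilinearity for split maps.

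Finally, let $\alpha$ and $\beta$ be locally split, with $\alpha p$ and $\beta q$ split. Then $(\alpha\otimes\beta)(p\times q)=\alpha p\otimes\beta q$ is split, and (3.1) gives
$$(p^*\otimes q^*)\,\kappa\,(\alpha\otimes\beta)^*=\kappa\,(\alpha p\otimes\beta q)^*=\big((\alpha p)^*\otimes(\beta q)^*\big)\,\kappa=(p^*\otimes q^*)(\alpha^*\otimes\beta^*)\,\kappa.$$
By Theorem 2.2.1 and flatness, $p^*\otimes q^*$ is a monomorphism, so we may cancel it. ∎

**Theorem 5.2.3.** *The functor $\mathrm C^{\mathrm{eff}}$ is a tensor functor.*

*Proof.* For $P,Q\in K^-(\mathrm{Cor}^{\mathrm{aff}})$, apply $\kappa$ termwise with the usual Koszul signs. This gives a natural morphism $N(P\otimes Q)\to N(P)\otimes N(Q)$ compatible with the constraints. It is a quasi-isomorphism, because it is one termwise and all degrees are bounded below. Its target is the derived tensor product, by Lemma 5.2.1. Also, $N(\operatorname{Spec}k)$ is the unit.

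So $N$ is a tensor functor, and by Theorem 4.2.1 so is $\widetilde{\mathrm C}=N\circ R$. By Lemma 5.2.1 it remains one as a functor to $D^b(\mathcal M)$. The tensor product of $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}$ is induced from $K^b(\mathrm{Cor})$. The structure isomorphisms therefore pass to the Verdier quotient and to its pseudo-abelian envelope. ∎

## 5.3 Tensor-localizations

The category $\mathrm{DM}_{\mathrm{gm}}(k,\Lambda)$ is obtained by formally inverting the Tate motive $\Lambda(1)=[\mathbb P^1\to\operatorname{Spec}k]$, with $\mathbb P^1$ in degree $2$. Likewise, $\mathcal{MM}_{\mathrm{Nori}}(k,\Lambda)$ is obtained from $\mathcal M$ by inverting the flat object $L=H^1(\mathbb G_m,\{1\})\cong H^1(\mathbb G_m)$.

**Theorem 5.3.1.** *The functor $\mathrm C^{\mathrm{eff}}$ extends to a contravariant triangulated tensor functor*
$$\mathrm C\colon\mathrm{DM}_{\mathrm{gm}}(k,\Lambda)\to D^b(\mathcal{MM}_{\mathrm{Nori}}(k,\Lambda)),$$
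*with natural isomorphisms $\omega H^n(\mathrm C(X[0]))\cong H^n_{\mathrm{sing}}(X;\Lambda)$.*

*Proof.* Apply (MV) and (HI) to the standard cover of $\mathbb P^1$. This identifies $\Lambda(1)$ with $[\mathbb G_m\to\operatorname{Spec}k]$, where $\mathbb G_m$ is in degree $1$. The filtration $\{1\}\subset\mathbb G_m$ is cellular, and its complex is $H^0(\operatorname{Spec}k)\xrightarrow{0}L$. Hence $\mathrm C^{\mathrm{eff}}(\Lambda(1))\cong L[0]$.

The functor $\mathcal M\to\mathcal{MM}_{\mathrm{Nori}}(k,\Lambda)$ is an exact tensor functor commuting with $\omega$. It thus preserves flat objects and induces a tensor functor of bounded derived categories. The composite of this functor with $\mathrm C^{\mathrm{eff}}$ sends $\Lambda(1)$ to an invertible object. By the universal property of formal inversion, it extends to a tensor functor with
$$\mathrm C(K(m))=\mathrm C^{\mathrm{eff}}(K)\otimes L^{\otimes m}\qquad(K\text{ effective},\ m\in\mathbb Z).$$
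This functor is triangulated, because every distinguished triangle is a twist of an effective one and tensoring with $L^{\otimes m}$ is exact. The statement on singular cohomology follows from Theorem 5.1.2. ∎
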